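\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\calclayout

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\title[Critical metrics on tori via the Lam\'e operator]
{Rotationally symmetric critical metrics on tori via the Lam\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morozov proved that every non-rhombic conformal class on the torus contains a
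rotationally symmetric metric which is critical in that class for the first
normalized Laplace eigenvalue \(\bar\lambda_1\), and for which
\(\bar\lambda_1\) exceeds both \(8\pi\) and the value at the flat metric. We
give a short proof of this theorem. The conformal factor is read off from a
Lam\'e operator, whose modulus is chosen so that two of its eigenvalues differ by
\(4\pi^2\). The bound \(8\pi\) comes from comparing an ellipse with an inscribed
rhombus, and the comparison with the flat metric comes from first order
perturbation theory. The proof needs neither elliptic integrals of the third
kind nor computer algebra, and it has no exceptional cases. We also check that
the resulting metric is Morozov's, and recover his theorem on rectangular tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical metrics in a conformal class on the torus}

For a closed connected Riemannian surface \((M,g)\), write \(\lambda_1(M,g)\)
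for the smallest positive eigenvalue of the Laplacian. The \textbf{first
normalized eigenvalue} is
\[
\bar\lambda_1(M,g):=\lambda_1(M,g)\Area(M,g).
\]
We call \(g\) \textbf{maximal in its conformal class} if it maximizes
\(\bar\lambda_1\) among the smooth metrics conformal to \(g\). Following
Nadirashvili~\cite{Nad1996} and El~Soufi and Ilias~\cite{ElSI2008}, we call
\(g\) \textbf{critical in its conformal class} if, along each analytic path of
conformal metrics through \(g\), the two one-sided derivatives of
\(\bar\lambda_1\) at \(g\) have nonpositive product. Maximal metrics are
critical.

Denote by \(g_{a,b}\) the flat metric of
\(\mathbb T^2=\mathbb R^2/(\mathbb Z(1,0)+\mathbb Z(a,b))\). Every conformal
class on the torus is represented by some \(g_{a,b}\) with \((a,b)\) in
\[
\mathcal M:=\{(a,b)\mid 0\le a\le 1/2,\ b>0,\ a^2+b^2\ge 1\},
\]
and for these parameters \(\bar\lambda_1(\mathbb T^2,g_{a,b})=4\pi^2/b\).
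El~Soufi, Ilias, and Ros~\cite{ElSIR1996} proved that \(g_{a,b}\) is maximal in
its class when \(a^2+b^2=1\). Karpukhin~\cite{Kar2025} showed by a second
variation argument that it is not when \(a^2+b^2>1\). By a theorem of
Petrides~\cite{Pet2014}, the supremum of \(\bar\lambda_1\) in any class on the
torus exceeds \(8\pi\). The main theorem of Morozov's paper~\cite{Mor2026}
realizes both strict inequalities by one explicit critical metric, denoted there
by \(g_{a,b}^{1,1,0}\). Our purpose is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem~1]{Mor2026}}]\label{th:main}
Let \((a,b)\in\mathcal M\) and \(a^2+b^2>1\). Then there is a smooth positive
\(b\)-periodic function \(\rho\) such that the metric \(g=\rho(y)g_{a,b}\) is
critical for \(\bar\lambda_1\) in its conformal class and
\[
\bar\lambda_1(\mathbb T^2,g)>\max\Bigl\{\frac{4\pi^2}b,8\pi\Bigr\}.
\]
One can take \(g=g_{a,b}^{1,1,0}\).
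\end{theorem}

The same method gives Morozov's second result with little extra work.

\begin{theorem}[{\cite[Theorem~2]{Mor2026}}]\label{th:rect}
Let \(b>1\). Suppose that \(\rho g_{0,b}\) is maximal in its conformal class and
that \(\rho\) depends on only one of the coordinates \(x,y\). Then
\(\rho g_{0,b}\) is a constant multiple of a translate of \(g_{0,b}^{1,1,0}\).
\end{theorem}

The original proof of Theorem~\ref{th:main} integrates the equation of
\(\mathbb S^1\)-equivariant harmonic maps to \(\mathbb S^3\) and solves three
closing conditions, two of which involve elliptic integrals of the third kind.
The solvability of these conditions, the position of the eigenvalue \(2\) in the
spectrum, and the two lower bounds rest on a series of inequalities between
elliptic integrals, partly derived by computer algebra. The case \(a=1/2\) needs
its own argument. More recently, Mukherjee~\cite{Muk2026} proved Morozov's
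conjecture that \(g_{a,b}^{1,1,0}\) is maximal in its class. This stronger
result gives another route to both theorems. That route passes through the
existence of a maximizer, the two strict inequalities of Petrides and Karpukhin,
a degree argument producing a symmetry of the maximizer, and Morozov's
classification of equivariant harmonic maps.

We use none of these results. Apart from textbook facts on Jacobi functions and
Sturm--Liouville operators, we need only the standard criterion for criticality,
which is used in~\cite{Mor2026} as well.

\begin{theorem}[{\cite[Theorem~4.1]{ElSI2008}}]\label{th:crit}
A metric on a closed connected surface is critical for \(\bar\lambda_1\) in its
conformal class if and only if it has real \(\lambda_1\)-eigenfunctions
\(f_1,\ldots,f_n\) with \(f_1^2+\ldots+f_n^2\equiv 1\).
\end{theorem}

\subsection{The main technical result}

Fix \(b>0\) and \(a\in[0,1/2]\). Let \(K,E\) be the complete elliptic integrals
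of the first and second kind. For \(m\in[0,1)\) put
\[
\kappa:=\frac{2K(m)}b,\qquad \alpha:=(1-m)\kappa^2,\qquad \beta:=\kappa^2,\qquad
w(y):=\kappa^2\dn^2(\kappa y\mid m).
\]
The function \(w\) is even and \(b\)-periodic, with minimum \(\alpha\) and
maximum \(\beta\). Consider the \textbf{Lam\'e operator}
\[
H:=-\frac{\d^2}{\d y^2}+\alpha+\beta-2w.
\]
We say that a function \(h\) has \textbf{multiplier} \(\zeta\) if
\(h(y+b)\equiv\zeta h(y)\). Define
\begin{itemize}
\item \(\mu\) as the lowest eigenvalue of \(H\) on functions with multiplier
\(e^{-2\pi ia}\);
\item \(\nu\) as the lowest Dirichlet eigenvalue of \(H\) on \((0,b/2)\).
\end{itemize}
Finally, set
\begin{equation}\label{eq:rho}
\rho(y):=w(y)+\frac{\nu-\alpha-\beta}2.
\end{equation}
All these objects depend on \(m\).

\begin{theorem}\label{th:tech}
If \(a^2+b^2>1\), then the equation
\begin{equation}\label{eq:gap}
\nu-\mu=4\pi^2
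\end{equation}
has a solution \(m\in(0,1)\). For any such \(m\) the function~\eqref{eq:rho} is
positive, the metric \(g=\rho(y)g_{a,b}\) is critical for \(\bar\lambda_1\) in
its conformal class, \(\lambda_1(\mathbb T^2,g)=2\), and
\[
\bar\lambda_1(\mathbb T^2,g)=b(\nu-\alpha-\beta)+4\kappa E(m)>
\max\Bigl\{\frac{4\pi^2}b,8\pi\Bigr\}.
\]
\end{theorem}

The point is that \(\nu\) and \(\mu\) have eigenfunctions with squared moduli
\(\nu-w\) and \(w-\mu\), whose sum is constant. Since we start from these two
eigenvalues, the eigenfunctions satisfy the right periodicity conditions by
definition, and their position in the spectrum is known in advance.

The formula for the squared moduli is Hermite's~\cite[\S23.7]{WW1927}. Its
relation to constrained motion on spheres is classical~\cite{Mos1980}, as is the
relation of such motion to equivariant harmonic maps~\cite{Uhl1982}. The Lam\'e
equation was applied to critical metrics by Penskoi~\cite{Pen2012}, and it
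appears in~\cite[sec.~4]{Mor2026} in a limit case. The same potentials are
optimal in a periodic Lieb--Thirring inequality~\cite{FGL2020}. The metric
itself, the form of the map to \(\mathbb S^3\), and the separation of variables
are taken from~\cite{Mor2026}. What we add is the reduction to~\eqref{eq:gap}
and the estimates in Proposition~\ref{pr:bounds} and sec.~\ref{sec:value}.

\subsection{Organization of the paper}

Theorem~\ref{th:tech}, and with it the existence assertion of
Theorem~\ref{th:main}, is proved in sec.~\ref{sec:m}--\ref{sec:value}. We
solve~\eqref{eq:gap} in sec.~\ref{sec:m}, prove criticality in
sec.~\ref{sec:index}, and obtain the lower bounds in sec.~\ref{sec:value}.
Sec.~\ref{sec:relation} is not needed for this proof. There we show that \(m\)
is unique, identify \(g\) with \(g_{a,b}^{1,1,0}\), and prove
Theorem~\ref{th:rect}. The other metrics \(g_{a,b}^{p,q,r}\) of~\cite{Mor2026}
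are not considered here.

\section{Existence of \texorpdfstring{\(m\)}{m}}\label{sec:m}

In the three propositions below \(m\in(0,1)\) is arbitrary. We write
\(\sn,\cn,\dn\) for the Jacobi functions evaluated at \((\kappa y\mid m)\).
Their differential equations~\cite[\S22.13]{DLMF} give
\begin{gather}
H\dn=0,\qquad H\cn=\alpha\cn,\qquad H\sn=\beta\sn,\label{eq:edges}\\
(w')^2=4w(w-\alpha)(\beta-w),\qquad
w''=-6w^2+4(\alpha+\beta)w-2\alpha\beta.\label{eq:w}
\end{gather}
Moreover \(w(0)=\beta\), \(w(b/2)=\alpha\), and \(w'<0\) on \((0,b/2)\).

\begin{proposition}\label{pr:bounds}
The operator \(H\) is nonnegative on functions with any given multiplier of
modulus one, and
\[
0\le\mu\le\alpha,\qquad \nu>\alpha+\beta.
\]
\end{proposition}

\begin{proof}
Since \(\dn\) is positive, \(b\)-periodic, and annihilated by \(H\), integration
by parts gives
\[
\int_0^b\bar h\,Hh\,\d y=\int_0^b\dn^2\,|(h/\dn)'|^2\,\d y\ge 0.
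\]
The restriction of \(\cn\) to \([-b/2,b/2]\) vanishes at both ends, so it is an
admissible test function for every multiplier. Hence \(\mu\le\alpha\).

The function \(f:=-w'/w\) is positive on \((0,b/2)\) and vanishes at both ends.
By~\eqref{eq:w}, \(f'=2w-2\alpha\beta/w\). Therefore
\(f''=-2(w+\alpha\beta/w)f\), that is,
\[
Hf=\Bigl(\alpha+\beta+\frac{2\alpha\beta}w\Bigr)f.
\]
Integrating this against the positive Dirichlet eigenfunction on \((0,b/2)\), we
get \(\nu>\alpha+\beta\).
\end{proof}

\begin{proposition}[Hermite]\label{pr:hermite}
For \(t\in[0,\alpha]\cup(\beta,\infty)\) let \(\psi_t\) be the solution of
\[
H\psi_t=t\psi_t,\qquad \psi_t(0)=\sqrt{|t-\beta|},\qquad
\psi_t'(0)=i\sqrt{t|t-\alpha|}.
\]
Then \(|\psi_t|^2=|t-w|\), and \(\psi_t\) has a multiplier of modulus one.
\end{proposition}

\begin{proof}
If \(h''+Qh=0\) with \(Q\) real, then \(X=|h|^2\) satisfies
\(X''=2|h'|^2-2QX\), and hence Appell's equation
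\begin{equation}\label{eq:appell}
X'''+4QX'+2Q'X=0.
\end{equation}
Take \(h=\psi_t\) and \(Q=2w+t-\alpha-\beta\). By~\eqref{eq:w} we have
\(w'''=4(\alpha+\beta-3w)w'\), so \(t-w\) also solves~\eqref{eq:appell}. With
\(\epsilon:=\sgn(t-\beta)\) we find \(X(0)=\epsilon(t-\beta)\), \(X'(0)=0\), and
\[
X''(0)=2\epsilon\bigl(t(t-\alpha)-(t+\beta-\alpha)(t-\beta)\bigr)
=2\epsilon\beta(\beta-\alpha)=-\epsilon w''(0).
\]
Thus \(X\) and \(\epsilon(t-w)=|t-w|\) have the same Cauchy data and coincide.

Now \(\bar\psi_t\psi_t'=X'/2+ic\), where the Wronskian \(c\) is constant, and
\(X\) is periodic with \(X(0)\ne0\). So each of \(|\psi_t|\) and
\(\psi_t'/\psi_t\) takes equal values at \(0\) and \(b\). This means that
\(\psi_t(y+b)\) and \(\zeta\psi_t(y)\) have the same Cauchy data for some
\(|\zeta|=1\).
\end{proof}

\begin{proposition}\label{pr:eigen}
One of the functions \(\psi_\mu,\bar\psi_\mu\) has multiplier \(e^{-2\pi ia}\).
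The function \(\psi_\nu\) is \(b\)-periodic, and the three lowest
\(b\)-periodic eigenvalues of \(H\) are \(0,\nu,\nu\).
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:bounds}, both \(\psi_\mu\) and \(\psi_\nu\) are defined.
The shift by \(b\) acts on the solutions of \(Hh=th\) with determinant one, so
its eigenvalues are the multipliers of \(\psi_t\) and \(\bar\psi_t\). Taking
\(t=\mu\) gives the first assertion.

The potential is even about both \(0\) and \(b/2\). Hence the Dirichlet
eigenfunction for \(\nu\) extends by odd reflections to a \(b\)-periodic
solution with exactly two zeros on \([0,b)\). It follows that \(\psi_\nu\) has
multiplier \(1\). Its real and imaginary parts are linearly independent, so
\(\nu\) is a double periodic eigenvalue. By Sturm's oscillation
theorem~\cite[Theorem~3.1.2]{Eas1973}, a periodic eigenfunction without zeros
belongs to the lowest eigenvalue, and one with two zeros per period belongs to
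the second or third. Since \(H\dn=0\), the claim follows.
\end{proof}

We can now solve~\eqref{eq:gap}. The potential of \(H\), and therefore \(\mu\)
and \(\nu\), depend continuously on \(m\in[0,1)\). At \(m=0\) we have
\(H=-\d^2/\d y^2\), so
\begin{equation}\label{eq:start}
\nu=\frac{4\pi^2}{b^2},\qquad \mu=\frac{4\pi^2a^2}{b^2},\qquad
\nu-\mu=4\pi^2\,\frac{1-a^2}{b^2}.
\end{equation}
The last number is less than \(4\pi^2\) precisely when \(a^2+b^2>1\). On the
other hand, Proposition~\ref{pr:bounds} gives
\(\nu-\mu>\beta=4K(m)^2/b^2\to\infty\) as \(m\to1\). By the intermediate value
theorem, \eqref{eq:gap} has a solution \(m\in(0,1)\).

\section{The harmonic map and its spectral index}\label{sec:index}

Let \(m\) solve~\eqref{eq:gap}. Since \(\nu>\alpha+\beta\), we have
\(\rho>0\), and \(g=\rho(y)g_{a,b}\) is a smooth metric. By the min-max
principle, the number of Laplace eigenvalues of \(g\) below \(2\) equals the
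number of negative eigenvalues of
\[
L:=-\partial_x^2-\partial_y^2-2\rho=-\partial_x^2+H-\nu
\]
on the flat torus. The kernel of \(L\) is the \(2\)-eigenspace of \(g\).

Expand in a Fourier series in \(x\). For \(l\in\mathbb Z\), the function
\(e^{2\pi ilx}h(y)\) descends to the torus exactly when \(h\) has multiplier
\(e^{-2\pi ila}\), and \(L\) acts on \(h\) as \(H+4\pi^2l^2-\nu\).

\begin{itemize}
\item
For \(l=0\) there is exactly one negative eigenvalue, by
Proposition~\ref{pr:eigen}.
\item
For \(l=1\), and by conjugation for \(l=-1\), the lowest eigenvalue is
\(\mu+4\pi^2-\nu=0\).
\item
For \(|l|\ge2\) all eigenvalues are positive. Indeed,
Proposition~\ref{pr:bounds} gives \(H\ge0\) and \(\mu\le\alpha<\nu/2\), so
that~\eqref{eq:gap} implies \(\nu<8\pi^2\).
\end{itemize}

Thus \(0\) is the only eigenvalue of \(g\) below \(2\). Let \(\chi\) be the one
of \(\psi_\mu,\bar\psi_\mu\) that has multiplier \(e^{-2\pi ia}\), and put
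\[
u\colon\mathbb T^2\to\mathbb C^2,\qquad
u(x,y):=\frac1{2\pi}\bigl(\psi_\nu(y),\,e^{2\pi ix}\chi(y)\bigr).
\]
Then \(Lu=0\). Hence \(\lambda_1(\mathbb T^2,g)=2\), and the four real
components of \(u\) lie in the first eigenspace. By Proposition~\ref{pr:hermite},
\[
|u|^2=\frac{(\nu-w)+(w-\mu)}{4\pi^2}=1.
\]
In other words, \(u\) is a harmonic map to \(\mathbb S^3\) by first
eigenfunctions. By Theorem~\ref{th:crit}, \(g\) is critical in its conformal
class.

\section{Lower bounds for the functional}\label{sec:value}

For every \(m\in[0,1)\) put \(\delta:=\nu-\alpha-\beta\) and
\[
F(m):=2\int_0^b\rho\,\d y=b\delta+4\kappa E(m),
\]
where we used \(\int_0^{K(m)}\dn^2(z\mid m)\,\d z=E(m)\). If \(m\)
solves~\eqref{eq:gap}, then \(F(m)=\bar\lambda_1(\mathbb T^2,g)\).

\subsection{Comparison with the round sphere}

Let \(m\) solve~\eqref{eq:gap}. The number
\[
4\kappa E(m)=4\int_0^{\pi/2}\sqrt{\beta\cos^2s+\alpha\sin^2s}\,\d s
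\]
is the perimeter of the ellipse with semiaxes \(\sqrt\alpha\) and
\(\sqrt\beta\). It exceeds the perimeter \(4\sqrt{\alpha+\beta}\) of the rhombus
with the same vertices. Also \(\delta>0\) and
\(b\sqrt{\alpha+\beta}>b\kappa=2K(m)>2\). Therefore
\[
F(m)^2>\bigl(b\delta+4\sqrt{\alpha+\beta}\bigr)^2>16\delta+16(\alpha+\beta)
=16\nu=16(4\pi^2+\mu)\ge64\pi^2,
\]
and \(F(m)>8\pi\).

\subsection{Comparison with the flat metric}

By~\eqref{eq:start}, \(F(0)=4\pi^2/b\). As \(F\) is continuous on \([0,1)\), it
suffices to show that it is strictly increasing on \((0,1)\).

Let \(w_0\) be the mean value of \(w\), and let \(v:=w-w_0\). Jacobi's Fourier
series for \(\sn^2\) \cite[(22.11.13)]{DLMF} reads
\[
v(y)=\frac{8\pi^2}{b^2}\sum_{n=1}^\infty\frac{nq^n}{1-q^{2n}}\cos\frac{2\pi ny}b,
\qquad q:=e^{-\pi K(1-m)/K(m)}\in(0,1).
\]
Since \(K\) is increasing, \(q\) increases with \(m\), and so does each
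coefficient. By Parseval's identity, \(V(m):=\int_0^bv^2\,\d y\) is strictly
increasing.

The Dirichlet eigenvalue \(\nu\) is simple, so \(\nu\) and \(\psi_\nu\) depend
smoothly on \(m\in(0,1)\). Denote \(\partial/\partial m\) by a dot.
Differentiate \(\psi_\nu''+2\rho\psi_\nu=0\) in \(m\), multiply by
\(\bar\psi_\nu\), and integrate over a period. The terms with \(\dot\psi_\nu\)
cancel, because \(\psi_\nu\) is \(b\)-periodic for every \(m\). Since
\(2\rho=F/b+2v\) and \(v\) has mean zero, what remains is
\begin{equation}\label{eq:HF}
0=\int_0^b2\dot\rho\,|\psi_\nu|^2\,\d y
=\int_0^b\Bigl(\frac{\dot F}b+2\dot v\Bigr)(\nu-w_0-v)\,\d y
=(\nu-w_0)\dot F-\dot V.
\end{equation}
As \(\nu>\beta>w_0\), the function \(F\) is strictly increasing together with
\(V\). Theorem~\ref{th:tech} is proved.\qed

\section{Relation to Morozov's metrics}\label{sec:relation}

\subsection{Uniqueness of \texorpdfstring{\(m\)}{m}}

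\begin{proposition}\label{pr:unique}
Equation~\eqref{eq:gap} has exactly one solution \(m\in(0,1)\) if
\(a^2+b^2>1\), and none otherwise.
\end{proposition}

\begin{proof}
Let \(m\in(0,1)\). If \(\mu\) were a double eigenvalue, then a solution of
\(Hh=\mu h\) vanishing at \(0\) would also vanish at \(b\). This is impossible,
since by~\eqref{eq:edges} the lowest Dirichlet eigenvalue on \((0,b)\) is
\(\beta>\mu\). So \(\mu\) is simple, and it depends smoothly on \(m\) together
with a normalized eigenfunction. The squared modulus of the latter is
proportional to \(w-\mu\). Repeating~\eqref{eq:HF} with \(\mu\) in place of
\(\nu\), we get
\[
(\mu-w_0)\dot G=\dot V,\qquad
G(m):=\int_0^b(2w+\mu-\alpha-\beta)\,\d y.
\]
Since \(\mu\le\alpha<w_0\), the function \(G\) decreases. Hence
\(b(\nu-\mu)=F-G\) is strictly increasing, and the claim follows
from~\eqref{eq:start} and the existence proved in sec.~\ref{sec:m}.
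\end{proof}

\subsection{The closing conditions}

In~\cite{Mor2026} the metric \(g_{a,b}^{1,1,0}\) is defined as follows. Take
numbers \(0<\tau_1<\tau_2\le1\le\tau_3\) with \(\tau_2<\tau_3\) such that, for
\(P(s):=(s-\tau_1)(\tau_2-s)(\tau_3-s)\),
\begin{equation}\label{eq:closing}
\begin{gathered}
\int_{\tau_1}^{\tau_2}\frac{\d s}{\sqrt{P(s)}}=2\pi b,\qquad
\int_{\tau_1}^{\tau_2}\frac{\sqrt{\tau_1\tau_2\tau_3}\,\d s}{s\sqrt{P(s)}}=2\pi,\\
\int_{\tau_1}^{\tau_2}
\frac{\sqrt{(1-\tau_1)(1-\tau_2)(\tau_3-1)}\,\d s}{(1-s)\sqrt{P(s)}}=2\pi a.
\end{gathered}
\end{equation}
For \(\tau_2=1\) the last integral is assigned its limiting value \(\pi\). With
\(m=(\tau_2-\tau_1)/(\tau_3-\tau_1)\), the metric is
\[
2\pi^2\bigl(\tau_1+\tau_2+\tau_3-2\tau(y)\bigr)g_{a,b},\qquad
\tau(y):=\tau_1+(\tau_2-\tau_1)\sn^2(2\pi\sqrt{\tau_3-\tau_1}\,y\mid m).
\]

\begin{proposition}\label{pr:same}
If \(a^2+b^2>1\), then the system~\eqref{eq:closing} has exactly one solution,
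and \(g_{a,b}^{1,1,0}\) is the metric of Theorem~\ref{th:tech}.
\end{proposition}

\begin{proof}
The first integral equals \(2K(m)/\sqrt{\tau_3-\tau_1}\). So the first equation
says that
\[
4\pi^2(\tau_1,\tau_2,\tau_3)=(t-\beta,\,t-\alpha,\,t)
\]
for some \(t\), and then \(4\pi^2\tau=t-w\). The inequalities on the \(\tau_j\)
become \(t>\beta\) and \(t-4\pi^2\in[0,\alpha]\). After the substitution
\(s=\tau(y)\), the other two equations read \(\Theta(t)=2\pi\) and
\(\Theta(t-4\pi^2)=2\pi a\), where
\[
\Theta(t):=\int_0^b\frac{\sqrt{t(t-\alpha)(t-\beta)}}{|t-w|}\,\d y
\quad(t\ne\alpha),\qquad \Theta(\alpha):=\pi.
\]
For \(t\ne\alpha\) the integrand is
\(\Im(\bar\psi_t\psi_t')/|\psi_t|^2\), the derivative of \(\arg\psi_t\). Thus
\(\arg\psi_t\) runs monotonically from \(-\Theta(t)/2\) to \(\Theta(t)/2\) on
\([-b/2,b/2]\), and \(\psi_t\) has multiplier \(e^{i\Theta(t)}\). The last
assertion holds for \(t=\alpha\) too, since \(\psi_\alpha\) is a multiple of
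\(\cn\).

For \(t>\beta\), we have \(\Theta(t)=2\pi\) exactly when \(\Im\psi_t\) is
positive on \((0,b/2)\) and vanishes at \(b/2\), that is, when \(t=\nu\).

For \(0\le t<\alpha\), we have \(\Theta(t)<\pi\). Otherwise \(\Re\psi_t\) would
have two zeros in \([-b/2,b/2]\), whereas the lowest Dirichlet eigenvalue of
this interval is \(\alpha\). Now regard \(\mu=\mu(a)\) as a continuous function
of \(a\in[0,1/2]\). Proposition~\ref{pr:eigen} gives \(\Theta(\mu(a))=2\pi a\).
In particular \(\mu(1/2)=\alpha\). Since \(\mu(0)=0\), the values of \(\mu(a)\)
fill \([0,\alpha]\), so \(\mu(a)\) is the only solution of \(\Theta=2\pi a\) in
that interval.

Hence~\eqref{eq:closing} is equivalent to \(t=\nu\) and \(t-4\pi^2=\mu\), and
Proposition~\ref{pr:unique} applies. Finally,
\(2\pi^2(\tau_1+\tau_2+\tau_3-2\tau)=w+(\nu-\alpha-\beta)/2=\rho\).
\end{proof}

This proves the last sentence of Theorem~\ref{th:main}.

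\subsection{Rectangular conformal classes}

\begin{proof}[Proof of Theorem~\ref{th:rect}]
By Theorem~\ref{th:main}, \(\rho\) is not constant. Allowing \(b\) to be
replaced by \(1/b\), we may assume that \(\rho=\rho(y)\). Normalize
\(\lambda_1=2\), and let \(T:=-\d^2/\d y^2-2\rho\) act on \(b\)-periodic
functions. The operator \(-\partial_x^2+T\) has exactly one negative eigenvalue,
and its eigenfunction is independent of \(x\). So \(T\) has exactly one negative
eigenvalue, and \(T+4\pi^2\ge0\). Consequently the first eigenfunctions of the
metric contain only the Fourier modes \(l=0,\pm1\), and \(\ker(T+4\pi^2)\) is
trivial or spanned by a positive function.

Averaging the identity of Theorem~\ref{th:crit} in \(x\), we obtain
\(X+\phi^2=4\pi^2\). Here \(X\) is a sum of squares of real elements of
\(\ker T\), and \(\phi\in\ker(T+4\pi^2)\) is positive or identically zero. The
functions \(X\) and \(\phi^2\) satisfy~\eqref{eq:appell} with \(Q=2\rho\) and
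\(Q=2\rho-4\pi^2\) respectively. Adding these two equations gives
\(\rho'=(\phi^2)'\). So \(\phi\) is positive and nonconstant, and
\(\phi''=(\sigma-2\phi^2)\phi\) for a constant \(\sigma\). Integrating, we get
\[
(\phi')^2=(\phi^2-\alpha)(\beta-\phi^2),\qquad\sigma=\alpha+\beta,
\]
where \(\alpha<\beta\le4\pi^2\) now denote the minimum and maximum of
\(\phi^2\). After a translation, \(\phi=\kappa\dn(\kappa y\mid m)\), where
\(\kappa^2=\beta\), \(m=1-\alpha/\beta\), and \(\kappa b=2nK(m)\) for some
integer \(n\ge1\).

As in~\eqref{eq:edges}, we have \(T\cn=(\alpha-4\pi^2)\cn\). The restrictions of
\(\cn\) to its \(n\) nodal intervals in a period thus span a space on which the
quadratic form of \(T\) is negative definite. Hence \(n=1\), so that
\(\phi^2=w\) and \(T=H-4\pi^2\). Since \(X\not\equiv0\), the second eigenvalue
of \(T\) is \(0\), and Proposition~\ref{pr:eigen} gives \(\nu=4\pi^2\). As
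\(\mu=0\) for \(a=0\), equation~\eqref{eq:gap} holds and \(\rho\) is given
by~\eqref{eq:rho}. By Propositions~\ref{pr:unique} and~\ref{pr:same}, we have
\(b>1\) and the metric is \(g_{0,b}^{1,1,0}\).
\end{proof}

\begin{thebibliography}{ElSIR96}

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter~22: Jacobian
elliptic functions, \url{https://dlmf.nist.gov/22}.

\bibitem[Eas73]{Eas1973}
M.~S.~P. Eastham, \emph{The spectral theory of periodic differential equations},
Scottish Academic Press, Edinburgh, 1973.

\bibitem[ElSI08]{ElSI2008}
A.~El~Soufi and S.~Ilias, \emph{Laplacian eigenvalue functionals and metric
deformations on compact manifolds}, J. Geom. Phys. \textbf{58} (2008), 89--104.

\bibitem[ElSIR96]{ElSIR1996}
A.~El~Soufi, S.~Ilias, and A.~Ros, \emph{Sur la premi\`ere valeur propre des
tores}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{15} (1996--1997), 17--23.

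\bibitem[FGL20]{FGL2020}
R.~L. Frank, D.~Gontier, and M.~Lewin, \emph{The periodic Lieb--Thirring
inequality}, arXiv:2010.02981.

\bibitem[Kar25]{Kar2025}
M.~Karpukhin, \emph{Second variation formula for eigenvalue functionals on
surfaces}, arXiv:2508.10465.

\bibitem[Mor26]{Mor2026}
E.~Morozov, \emph{Rotationally symmetric critical metrics for Laplace
eigenvalues on tori in a conformal class}, arXiv:2601.19196.

\bibitem[Mos80]{Mos1980}
J.~Moser, \emph{Various aspects of integrable Hamiltonian systems}, Dynamical
systems (Bressanone, 1978), Progr. Math. \textbf{8}, Birkh\"auser, 1980,
233--289.

\bibitem[Muk26]{Muk2026}
M.~Mukherjee, \emph{Symmetry and rigidity of first eigenspaces},
arXiv:2612.09604.

\bibitem[Nad96]{Nad1996}
N.~Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of
surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem[Pen12]{Pen2012}
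A.~V. Penskoi, \emph{Extremal spectral properties of Lawson tau-surfaces and the
Lam\'e equation}, Mosc. Math. J. \textbf{12} (2012), 173--192.

\bibitem[Pet14]{Pet2014}
R.~Petrides, \emph{Existence and regularity of maximal metrics for the first
Laplace eigenvalue on surfaces}, Geom. Funct. Anal. \textbf{24} (2014),
1336--1376.

\bibitem[Uhl82]{Uhl1982}
K.~Uhlenbeck, \emph{Equivariant harmonic maps into spheres}, Harmonic maps (New
Orleans, 1980), Lecture Notes in Math. \textbf{949}, Springer, 1982, 146--158.

\bibitem[WW27]{WW1927}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
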